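# List-coloring embedded graphs: a square-root exponent and nearly matching hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph of girth at least five and Euler genus $g$, with lists of size three. Suppose that $k$ vertices are precolored, and that they lie on $s$ faces or form $s$ connected subgraphs. Dvořák and Kawarabayashi decide whether the precoloring extends in time $O_{g,s}((k+1)^{O(g+s)}n)$. They ask whether the exponent can be made independent of $g$ when $s=1$. We find an extension, or determine that none exists, in time
$$O(n)+\Bigl(2+\frac{k}{g+s}\Bigr)^{O\left(\sqrt{(g+1)(g+s)}\right)},$$
with absolute constants. The same bound holds for 5-list-coloring and for 4-list-coloring of triangle-free graphs. We also show that their question has a positive answer if and only if FPT = W[1]. Under the Satisfiability Hypothesis, our exponent cannot be improved by a polynomial factor.

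## 1. Introduction

### The problem

Fix $r\in\{3,4,5\}$. An *instance* is a graph $G$ of girth at least $8-r$ with lists satisfying $1\le |L(v)|\le r$. Put
$$S=\{v:|L(v)|<r\},\qquad n=|V(G)|,\qquad k=|S|.$$
A vertex is *precolored* if its list has size one.

Let $g\ge0$ and $s\ge1$. The instance has *type* $(g,s)$ if $G$ has an embedding in a surface of Euler genus at most $g$ in which $S$ is covered by at most $s$ *sites*. A site is either

- the set of vertices incident with a face, or
- the vertex set of a connected subgraph consisting of precolored vertices.

Throughout the paper,
$$\tau=\sqrt{(g+1)(g+s)},\qquad \beta=2+\frac{k}{g+s}.$$

### Previous results

Dvořák and Kawarabayashi [9, Theorem 16 and Corollary 17] treat $r=3$ with all of $S$ precolored, and note that their method also covers $r=5$. For an absolute constant $K$, they decide colorability in time $O_{g,s}((k+1)^{K(g+s)}n)$ and find a coloring in time $O_{g,s}(n^{K(g+s)+2})$. They ask whether the following two tasks are fixed-parameter tractable in $g$:

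1. finding a coloring when nothing is precolored;
2. extending a precoloring of a connected subgraph.

Postle and Thomas [20], together with Postle [18], showed that the relevant critical graphs have $O(g+k)$ vertices. This gives linear-time decision algorithms when both $g$ and $k$ are fixed. Postle [17] settled task 1 with a linear-time algorithm for each fixed surface. Postle and Smith-Roberge [19] extended the approach of [9] to correspondence coloring.

To my knowledge, the bounds of [9] have remained the best known for unbounded $k$, and task 2 has remained open.

### New results

**Theorem 1.** *There is a deterministic algorithm that, given an instance of type $(g,s)$, finds an $L$-coloring or reports that none exists in time*
$$O(n)+\beta^{O(\tau)}.$$
*The implied constants are absolute. The algorithm needs only $G$ and $L$; it is not given $g$, $s$, the embedding or the sites.*

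On every fixed surface, this lowers the exponent from $O(s)$ to $O(\sqrt s)$. For all $g$ and $s$, the cost of the precoloring is added to $n$ rather than multiplied by it, and the bound includes finding the coloring. For $S=\emptyset$ the time is $O(n)+2^{O(g)}$, whereas the coefficient of $n$ in [9, 17] depends on the surface.

When $s=O(g)$, our exponent still has order $g$. The next two theorems show that some such dependence is necessary, already for ordinary coloring.

Fix any integers $r\ge3$ and $\gamma\ge5$. An *extension instance of type $(g,s)$* consists of a graph of girth at least $\gamma$, embedded in an orientable surface of Euler genus at most $g$, and a proper $r$-coloring of an induced forest with at most $s$ components. The question is whether this coloring extends to an $r$-coloring of the graph. For $r\le5$, this is a special case of the problem above.

**Theorem 2.** *The $\kappa$-Clique problem reduces in polynomial time to extension instances of type $(0,\kappa^2)$, and also to extension instances of type $(2\kappa^2,1)$. Thus precoloring extension is W[1]-hard with parameter $s$ in planar graphs, and W[1]-hard with parameter $g$ when a single tree is precolored.*

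Proposition 8 below gives a reduction in the other direction. Hence **task 2 is fixed-parameter tractable if and only if FPT = W[1].**

Recent preprints [3, 16] announce refutations of the Exponential Time Hypothesis, so we do not assume it. We use the weaker *Satisfiability Hypothesis* (SH) of Stearns and Hunt [21]; see also [2]. It asserts that there is no $\varepsilon>0$ for which 3-SAT with $m$ clauses can be solved in time $2^{O(m^{1-\varepsilon})}$.

**Theorem 3.**

*(a) Given $g\ge0$ and $s\ge1$ with $g+s\ge32$, and a 3-CNF formula with $m\ge(g+s)^3$ clauses, one can construct an equivalent extension instance of type $(g,s)$ in time $2^{O(m\log(g+2)/\tau)}$.*

*(b) Assume SH. For no $\varepsilon>0$ can extension instances be decided in time $2^{\tau^{O(1)}}n^{O(\tau^{1-\varepsilon})}$. This holds even if the types are restricted to $(x^\mu-1,x^\nu)$ for $x=2,3,\dots$, where $\mu,\nu$ are any fixed nonnegative integers, not both zero.*

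In (b), the case $\mu=0$ is the planar case, and $\nu=0$ is the case of a connected precolored subgraph.

### Ideas and credit

The algorithm repeatedly deletes the "deletable pockets" of Postle [17]. We show that the remaining graph satisfies an isoperimetric inequality whose constant does not depend on the surface. As in [9], where the observation is credited to Postle, this forces geometric decay away from $S$. We then bound the treewidth by a many-root version of Eppstein's construction [10], in the spirit of the Voronoi diagrams of Marx and Pilipczuk [15]. The same exponent $\tau$ occurs for multicut [5].

The main new step in the hardness proofs moves precolored vertices across an edge constraint, while multiplying their number by only a constant. It uses forbidding paths, a standard list-coloring gadget [1]. Theorem 3 also uses low-congestion embeddings as in Marx [14], the replacement of vertices by grids as in Cohen-Addad et al. [4], and Valiant's two-phase routing [22].

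## 2. Tools

Graphs are simple unless called multigraphs. Surfaces are connected and have no boundary. Embeddings need not be cellular unless we say so. We work on a RAM that compares colors in constant time. By Euler's formula, an $h$-vertex graph of Euler genus at most $g$ has at most $3h+3g$ edges.

Let $r\in\{3,4,5\}$. A nonempty set $P\subseteq V(G)$ is *deletable* if $G[P]$ can be colored from all (possibly empty) lists $L'$ that satisfy
$$|L'(v)|\ge r-|N_G(v)\setminus P|\qquad(v\in P).$$
The set $P$ is a *$C$-pocket* if $G[P]$ is connected, $|P|\le C$, and every vertex of $P$ has degree at most $C$ in $G$.

We use the following published results.

**(A)** (Postle [17, Theorem 2.7 of the arXiv version], applied to the sphere.) There is a constant $C$ such that every $h$-vertex planar graph of girth at least $8-r$ has at least $h/(2C)$ pairwise disjoint deletable $C$-pockets.

**(B)** (Djidjev and Venkatesan [7].) Every $h$-vertex graph of maximum degree at most three and Euler genus at most $g$ can be made planar by deleting $O(\sqrt{gh})$ edges.

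**(C)** ([12]; see [8] for Euler genus.) Every $h$-vertex graph of Euler genus at most $g$ has treewidth $O(\sqrt{(g+1)h})$.

**(D)** (See [6, Chapter 7].) Given an $h$-vertex graph of treewidth $t$, a tree decomposition of width $O(t+1)$ can be found in time $2^{O(t)}h^{O(1)}$, without knowing $t$. For lists of bounded size, dynamic programming then finds a list-coloring, if one exists, within the same bound.

**(E)** (Garey, Johnson and Stockmeyer [11].) There is a connected plane graph with four vertices $a,b,a',b'$ in this cyclic order on its outer face and with the following property. An assignment of colors from $\{1,2,3\}$ to these vertices extends to a proper 3-coloring exactly when $a,a'$ agree and $b,b'$ agree.

Fix $C$ as in (A), and call a deletable $C$-pocket simply a *pocket*. Whether $P$ is a pocket depends only on $G[P]$ and on the degrees in $G$ of its vertices. It can therefore be read from a fixed finite table.

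Let $H$ be a multigraph, whose vertices we call *nodes*. An *$H$-decomposition* of a graph $J$ assigns a *bag* $B_\eta\subseteq V(J)$ to each node $\eta$ so that

- the two ends of each edge of $J$ lie in a common bag, and
- for each $v\in V(J)$, the set $\{\eta:v\in B_\eta\}$ is nonempty and connected in $H$.

Its *load* is the maximum size of a bag. An $H$-decomposition of a CNF formula is defined in the same way: bags are sets of variables, and the variables of each clause must lie in a common bag.

## 3. The algorithm

In this section $(G,L)$ is an instance of type $(g,s)$.

### 3.1 Reduction in linear time

**Lemma 4.** *In time $O(n+g)$ one can find an induced subgraph $G'$ of $G$ that contains $S$ and has no pocket disjoint from $S$. Moreover, $G'$ depends only on $G$ and $S$, and every $L$-coloring of $G'$ can be extended to $G$ in time $O(n)$.*

*Proof.* Keep a worklist, initially $V(G)$. Repeatedly remove a vertex $v$ from it. If $v$ is still in the graph, search for a pocket that contains $v$ and avoids $S$. The search follows only paths of length at most $C$ through vertices of current degree at most $C$, so it takes constant time. If a pocket is found, delete it and add its at most $C^2$ neighbors to the worklist.

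At all times, every pocket avoiding $S$ meets the worklist. Indeed, a set can become a pocket only when one of its vertices loses a neighbor, and that vertex is then added. Also, a vertex removed from the worklist either is deleted or lies in no such pocket. There are $O(n)$ insertions in total, so with cross-linked adjacency lists the time is $O(n+|E(G)|)=O(n+g)$.

To extend a coloring, restore the pockets in reverse order. When $P$ is restored, each $v\in P$ has a list of size $r$, and its colored neighbors are exactly those it had outside $P$ when $P$ was deleted. By deletability the coloring extends to $P$, and an extension is found in constant time. ∎

For $X\subseteq V(G')$, let $N(X)$ be the set of vertices of $G'-X$ with a neighbor in $X$.

**Lemma 5.** *There is an absolute constant $c\ge1$ such that every $X\subseteq V(G')\setminus S$ satisfies*
$$|X|\le c\,(|N(X)|+g).$$
*In particular, $G'$ has $O(k+g)$ vertices and edges.*

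*Proof.* Let $J=G'[X\cup N(X)]$ and $h=|V(J)|$. We may assume $h>g$, so $J$ has at most $6h$ edges.

Embed $J$ in a surface of Euler genus at most $g$. Replace each vertex $v$ by a path $P_v$ on $\max(1,\deg_J v)$ vertices, and attach the edges at $v$ to distinct vertices of $P_v$ in their cyclic order. The resulting graph $J^*$ embeds in the same surface, has maximum degree at most three, and has at most $13h$ vertices. By (B), there is an edge set $A$ such that $J^*-A$ is planar and $|A|\le a\sqrt{gh}$, where $a$ is an absolute constant.

In $J^*-A$, contract all remaining edges of the paths $P_v$. This gives a planar multigraph $J'$ with at least $h$ vertices. The natural map $\pi:J'\to J$ is injective on edges, so it sends each cycle to a closed trail of the same length. Hence $J'$ is simple and has girth at least $8-r$.

Call $v\in V(J)$ *damaged* if $v\in N(X)$ or $P_v$ contains an end of an edge of $A$. There are at most $|N(X)|+2|A|$ damaged vertices. Each edge of $A$ creates at most one extra preimage, so the damaged vertices have at most $|N(X)|+3|A|$ preimages in $J'$.

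Every pocket of $J'$ contains one of these preimages. Otherwise $\pi$ would map it isomorphically onto an induced subgraph of $G'[X]$, and each of its vertices would have the same degree in $J'$ as its image has in $G'$. The image would be a pocket of $G'$ avoiding $S$.

Now (A) gives
$$\frac{h}{2C}\le |N(X)|+3a\sqrt{gh}.$$
Thus $h\le4C|N(X)|$ or $h\le(12Ca)^2g$, which proves the inequality. For the last assertion, take $X=V(G')\setminus S$. ∎

**Lemma 6.** *There is an integer $d=O(\log\beta)$ such that all but at most $2c(g+s)$ vertices of $G'$ are within distance $d$ of $S$ in $G'$.*

*Proof.* Let $X_i$ be the set of vertices of $G'$ at distance greater than $i$ (possibly infinite) from $S$, and let $x_i=|X_i|$. Lemma 5 gives $x_0\le c(k+g)$.

For $i\ge1$ we have $N(X_i)\subseteq X_{i-1}\setminus X_i$, so $x_i\le c(x_{i-1}-x_i+g)$. Equivalently,
$$x_i-cg\le\frac{c}{c+1}\,(x_{i-1}-cg).$$
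Hence $x_i\le cg+ck\,e^{-i/(c+1)}$. For $d=\lceil(c+1)\ln\beta\rceil$ we obtain $x_d\le cg+ck/\beta\le2c(g+s)$. ∎

### 3.2 Graphs covered by few balls

The *core* of a multigraph $H$ of maximum degree at most three is obtained as follows. First discard loops and merge parallel edges. Then, as long as some node has at most two neighbors, delete it and make its neighbors adjacent.

The core $H_0$ is a minor of $H$, and it is cubic or empty. Also $\operatorname{tw}(H)\le\max(2,\operatorname{tw}(H_0))$.

**Lemma 7.** *Let $J$ be a nonempty graph of Euler genus at most $g$ in which every vertex is within distance $d$ of a set $R$ of $\rho$ vertices. Then $J$ has an $H$-decomposition of load at most $3(d+2)$, where $H$ has maximum degree at most three, Euler genus at most $g$, and a core with at most $2(g+\rho)$ nodes. Consequently,*
$$\operatorname{tw}(J)=O\Bigl((d+1)\sqrt{(g+1)(g+\rho)}\Bigr).$$

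*Proof.* We may assume that $J$ has at least two vertices. By adding edges inside faces, we may assume that it is connected. Passing to the surface determined by its embedding scheme, we may assume that the embedding is cellular, with Euler genus $g'\le g$.

Put a new vertex in each face and join it to every corner of that face. This gives a loopless triangulation $T$, possibly with parallel edges, in which every vertex is within distance $d+1$ of $R$. Let $F$ be a breadth-first spanning forest of $T$ with root set $R$.

Let the nodes of $H$ be the triangles of $T$, and let its edges be the duals of the edges in $E(T)\setminus E(F)$. Then $H$ has maximum degree at most three and embeds in the same surface. The bag of a triangle consists of its three corners and all their ancestors in $F$. Bags have size at most $3(d+2)$, and both ends of every edge of $T$ lie in a common bag.

Fix a vertex $v$, and let $F_v$ be the subtree formed by $v$ and its descendants. The bags containing $v$ are those of the triangles with a corner in $F_v$. A thin neighborhood of $F_v$ is a disk, and its boundary is a closed curve that visits exactly these triangles. The only edge of $F$ crossed by this curve is the edge from $v$ to its parent, if there is one, and it is crossed once. Cutting the curve at that crossing gives a walk in $H$ through exactly these triangles.

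We therefore have an $H$-decomposition of $T$, and it restricts to one of $J$. Moreover, $H$ is connected: the dual of $T$ is connected, and the bags of two triangles sharing an edge intersect.

By Euler's formula, the cycle rank of $H$ is
$$|E(T)|-(|V(T)|-\rho)-|V(H)|+1=g'+\rho-1.$$
Taking minors does not increase cycle rank, and a cubic graph on $h>0$ vertices has cycle rank greater than $h/2$. So the core has at most $2(g+\rho)$ nodes. By (C), $\operatorname{tw}(H)=O(\sqrt{(g+1)(g+\rho)})$.

Finally, take a tree decomposition of $H$ and replace each of its sets of nodes by the union of their bags. The result is a tree decomposition of $J$ of the stated width. ∎

### 3.3 Proof of Theorem 1

The algorithm has four steps.

1. Compute $G'$ by Lemma 4.
2. Reject if two adjacent precolored vertices have the same color. Otherwise delete all precolored vertices from $G'$, removing their colors from the lists of their neighbors. Call the remaining graph $G''$.
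3. Color $G''$ from the reduced lists by (D), and reject if this is impossible.
4. Restore the precolored vertices and extend the coloring to $G$ by Lemma 4.

Correctness follows from Lemma 4. To bound the running time we bound $\operatorname{tw}(G'')$, and we may assume that $G''$ is nonempty.

Fix an embedding of $G$ and sites witnessing its type, and restrict the embedding to $G'$. For each face site, place a new vertex in that face and join it to the incident vertices of $S$. The subgraph sites lie in $S$, so they survive in $G'$. Contract each component of their union to one vertex, and simplify. The resulting graph $J$ has Euler genus at most $g$. It contains $G''$, because only precolored vertices were contracted.

Let $R$ consist of the at most $s$ new or contracted vertices, together with the set $X_d$ from the proof of Lemma 6. Then $|R|=O(g+s)$, and every vertex of $J$ is within distance $d+1=O(\log\beta)$ of $R$. Lemma 7 gives
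$$\operatorname{tw}(G'')\le\operatorname{tw}(J)=O(\tau\log\beta).$$

By Lemma 5 and (D), step 3 takes time $\beta^{O(\tau)}(k+g+1)^{O(1)}$. Since $\beta\ge2$ and $\tau\ge1$,
$$k+g+1\le(g+s)\beta\le\tau^2\beta\le\beta^{O(\tau)}.$$
The other steps take time $O(n+g)$, so the total is $O(n)+\beta^{O(\tau)}$. ∎

The same argument gives a reduction to binary constraint satisfaction (CSP).

**Proposition 8.** *Given an instance of type $(g,s)$ together with its embedding and sites, one can construct in polynomial time an equivalent binary CSP with $O(g+s)$ variables and constraints, and with domains of size $\beta^{O(1)}$.*

*Proof.* Run steps 1 and 2. Construct $J$ and the $H$-decomposition of Lemma 7; each step of its proof takes polynomial time. Introduce a variable for each node $\eta$, whose values are the proper list-colorings of $G''[B_\eta\cap V(G'')]$. There are $r^{O(\log\beta)}=\beta^{O(1)}$ such values. Require adjacent nodes to agree on their common vertices. By the definition of an $H$-decomposition, the solutions correspond to the list-colorings of $G''$.

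A variable with at most two neighbors can be eliminated by recording which values, or pairs of values, of its neighbors extend to it. This does not enlarge any domain. After all such eliminations, the constraint graph is the core of $H$. ∎

A binary CSP with $\kappa$ variables reduces to $\kappa$-Clique, in the graph joining compatible assignments to distinct variables. So the problem with parameter $g+s$ is in W[1].

## 4. Simulating a formula by a precoloring

In Sections 4 and 5, fix $r\ge3$ and $\gamma\ge5$. Implied constants may depend on them. Write $[r]=\{1,\dots,r\}$.

**Proposition 9.** *Let $H$ be a connected loopless multigraph of maximum degree at most four, cellularly embedded with $s$ faces in an orientable surface $\Sigma$ of Euler genus $g$. Suppose we are given a CNF formula $\Phi$ with $m$ clauses, an $H$-decomposition of $\Phi$ of load $w\ge1$, and an integer $j$ with $0\le j<s$. Then in time $\bigl(2^w(m+|V(H)|)\bigr)^{O(1)}$ one can construct an extension instance of type $(g+2j,\,s-j)$ that is positive if and only if $\Phi$ is satisfiable.*

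The proof occupies the rest of this section.

### 4.1 From formulas to shallow networks

A *network* is a loopless multigraph in which each vertex $v$ has a domain $\Lambda(v)\subseteq\{1,2,3\}$, and each edge forbids a nonempty set of pairs from $\{1,2,3\}^2$ at its ends. A *solution* gives each vertex a value from its domain and avoids all forbidden pairs. An *equality edge* forbids all unequal pairs.

Suppose a network is drawn in $\Sigma$, possibly with crossings, and some regions of the drawing are *marked*. The *depth* of a region is the least number of edge crossings needed to reach a marked region from it, along a curve that avoids vertices and crossing points.

**Lemma 10.** *Under the hypotheses of Proposition 9, one can construct in polynomial time a network, cellularly embedded in $\Sigma$, such that:*

1. *it has a solution if and only if $\Phi$ is satisfiable;*
2. *it has $O(w^2(m+|V(H)|))$ vertices and edges;*
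3. *every edge forbids exactly one pair;*
4. *at most $s$ faces are marked, and every face has depth $O(w)$.*

*Proof.* We may assume that clauses are nonempty and have no repeated variable. Assign each clause to a node whose bag contains its variables. Add a new variable $z$ to every bag, and assign to each node $\eta$ the additional clause $\bigvee_{x\in B_\eta}x$. Setting $z$ to true satisfies all the new clauses, so satisfiability is unchanged.

Thicken $H$ into a disk for each node and a band for each edge. The rest of $\Sigma$ consists of $s$ open disks. We draw the network in the interior of the thickening and mark the regions that contain these $s$ disks.

Consider a node with bag $\{x_1,\dots,x_q\}$, where $q\le w+1$, and with clauses $K_1,\dots,K_p$. Identify its disk with the rectangle $[-1,2p+2]\times[0,q+1]$, with all bands attached to the left side. Draw the following.

- *Tracks.* For $1\le i\le q$ and $0\le l\le p$, put a vertex $u_{i,l}$ at $(2l,i)$ with domain $\{1,2\}$, read as true and false. For $l\ge1$, join $u_{i,l-1}$ to $u_{i,l}$ by a horizontal equality edge. This path is the track of $x_i$.
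- *Clause paths.* For each $x_i$ occurring in $K_l$, put a vertex $y_{i,l}$ at $(2l+1,i+\frac12)$ with domain $\{1,2,3\}$. Join consecutive vertices of the same clause by vertical edges that forbid "lower end 1, upper end 3". Remove 3 from the domain of the lowest vertex, and remove 1 from the domain of the highest. Add a straight edge $y_{i,l}u_{i,l}$ that forbids $y_{i,l}=2$ together with the value of $u_{i,l}$ falsifying the literal of $x_i$ in $K_l$.
- *Links.* For each edge $\eta\eta'$ of $H$ and each $x\in B_\eta\cap B_{\eta'}$, join the left ends of the two tracks of $x$ by an equality edge running through the band. Draw links disjointly in the bands and as straight segments in the rectangles, with no three through one crossing.

By the connectivity condition for $H$-decompositions, all tracks of a variable receive the same value. On a clause path some vertex must receive 2, and its literal is then true. Conversely, given a true literal, assign 2 to its vertex, 1 to the vertices below it, and 3 to those above it. This proves property 1.

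There are $O(w^2(m+|V(H)|))$ vertices, edges and crossings. The links of $z$ form a cellularly embedded copy of $H$, and the additional clauses make the network connected. Hence all regions are disks.

A generic vertical line in a rectangle meets at most $4q$ edges, and the top side of the rectangle lies in a marked region. A band carries at most $w+1$ links. So every region has depth $O(w)$.

Now insert a copy of gadget (E) in a small disk at each crossing. Its vertices have domain $\{1,2,3\}$, and its edges forbid equal values. Each crossed edge is thereby cut into pieces. Give the original constraint to its last piece, and make the other pieces equality edges. Finally, replace each edge by at most nine parallel edges, one for each forbidden pair.

These operations preserve solvability and produce a cellular embedding. They increase the size and the depth bound by constant factors. ∎

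### 4.2 Wires and stations

A *pin of color $c$* at a vertex $v$ is a new neighbor of $v$ that is intended to receive color $c$. To *restrict* $v$ to a set $A\subseteq[r]$ means to attach to $v$ one pin of each color in $[r]\setminus A$. In this subsection we assume that all pins have their intended colors.

Let $c_0,\dots,c_\lambda$ be a sequence in $[r]$ in which consecutive terms differ and at least three colors occur. The corresponding *wire* from $u$ to $u'$ is a path $u\,v_1\cdots v_\lambda\,u'$ in which each $v_i$ is restricted to $\{c_{i-1},c_i\}$.

**Lemma 11.** *A coloring $\varphi$ of $u$ and $u'$ extends to the wire if and only if $(\varphi(u),\varphi(u'))\ne(c_0,c_\lambda)$.*

*Proof.* If $\varphi(u)=c_0$, then each $v_i$ is forced to have color $c_i$. This is proper exactly when $\varphi(u')\ne c_\lambda$.

If $\varphi(u)\ne c_0$ and $\varphi(u')=c_\lambda$, give each $v_i$ the color $c_{i-1}$.

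Suppose $\varphi(u)\ne c_0$ and $\varphi(u')\ne c_\lambda$. Since three colors occur, there is an $l$ with $c_{l-1}\ne c_{l+1}$. Give $v_i$ the color $c_{i-1}$ for $i\le l$, and the color $c_i$ for $i>l$. ∎

A *station for color $c$* on a wire is defined as follows. Take $r-2$ pairs of colors whose union is $[r]\setminus\{c\}$. For each pair $\{a,b\}$, the station contains its own subpath of $4\gamma$ inner vertices of the wire, all restricted to $\{a,b\}$. The vertices in positions $\gamma+1$ and $3\gamma$ of each subpath are the *contacts* of the station.

The two contacts of a subpath are at odd distance, so they always receive $a$ and $b$ in some order. Therefore:

> **(∗)** In every proper coloring of the wire, the set of colors on the contacts of a station for $c$ is exactly $[r]\setminus\{c\}$.

A vertex joined to all these contacts is thus forced to have color $c$, and the new edges exclude no coloring of the wire.

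Given a forbidden pair and a list of $p\ge0$ colors, there is a wire of length $O(p+1)$, and at least $\gamma$, that forbids this pair and has stations for these colors one after another. To construct its color sequence, concatenate:

1. the first entry of the pair;
2. $\gamma$ copies of $1,2,3$;
3. an alternating block $a,b,a,\dots$ of $4\gamma+1$ terms for each required subpath, in order;
4. the second entry of the pair.

Wherever two consecutive terms are equal, insert a different color between them. Along the resulting wire, contacts are at distance at least $\gamma$ from each other and from the ends.

### 4.3 Moving the precoloring to the marked faces

Take the network of Lemma 10. Let $M$ be its number of vertices and edges, and let $D=O(w)$ be its maximum depth. Below, "face" always means a face of this network.

For each face $f$ of positive depth, choose an *exit* $e_f$: an edge with $f$ on one side and a face $f^-$ of depth one less on the other. Different faces have different exits, because $f$ is the deeper side of $e_f$.

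**Construction.** Restrict each network vertex $v$ to $\Lambda(v)$. Replace each edge that is not an exit by a wire without stations that forbids the same pair. Draw each pin created so far at the end of a short pendant edge in any incident face.

Next, process the faces of positive depth in order of decreasing depth. When $f$ is processed, let $t_1,\dots,t_p$ be the pins drawn in $f$, in their order along the boundary walk of $f$ starting just after $e_f$. Do the following.

1. Replace $e_f$ by a wire that forbids the same pair and has a station for the color of each $t_i$. Order the stations so that the boundary walk meets them in the order $p,p-1,\dots,1$.
2. Join each $t_i$ to all contacts of its station. Since $f$ is a disk and the connections are nested, they can be drawn in $f$ without crossings.
3. Draw all pins of the new wire in $f^-$.

No pin is added to a face after that face has been processed.

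Finally, in each marked face that contains pins, add a new center and join it to each of these pins by a path of length $\gamma$. These subdivided stars form an induced forest $Q$ with at most $s$ components. Give the pins in $Q$ their intended colors, and extend this to a proper coloring of $Q$; this is possible because $r\ge3$. **Only $Q$ is precolored.** Call the whole graph $G$. It is embedded in $\Sigma$.

**Equivalence.** The depth of a pin is the depth of the face containing it. We claim that in any extension of the precoloring, all pins have their intended colors. This holds at depth zero. Suppose it holds at depth $i-1$, and let $f$ have depth $i$. The pins that restrict the inner vertices of the wire of $e_f$ lie in $f^-$, so they have their intended colors. By (∗), so do all pins in $f$. This proves the claim. By Lemma 11, the colors of the network vertices then form a solution.

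Conversely, start with a solution. Give all pins their intended colors, and color the wires by Lemma 11. By (∗), the edges from pins to the contacts of their stations are properly colored. So the precoloring extends.

**Girth.** A cycle that uses an edge of $Q$ contains a whole leg of a star. A cycle that contains no pin is a union of whole wires. In both cases its length is at least $\gamma$.

On any other cycle, choose a pin $t$ of least depth, and let $f$ be its face. This depth is positive, since a cycle through a pin of depth zero uses an edge of $Q$. The pin $t$ has only one neighbor besides the contacts of its station. So the cycle passes from $t$ to a contact on the wire $W$ of $e_f$.

Each contact on $W$ is adjacent to only one pin in $f$. The pins that restrict the inner vertices of $W$ lie in $f^-$, so they are not on the cycle. The cycle must therefore follow $W$ to another contact or to an end of $W$. Its length is at least $\gamma$.

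**Size.** Let $P_i$ be the number of pins of depth $i$. A wire with $p$ stations has $O(p+1)$ vertices and pins. Hence $P_i=O(M+P_{i+1})$, with $P_{D+1}=0$. It follows that $G$ has $2^{O(D+1)}M$ vertices and edges, and it is constructed in time polynomial in this bound.

This proves Proposition 9 for $j=0$. For $j>0$, repeat the following step while $Q$ has more than $s-j$ components. Choose two centers in different components of $Q$, join them by a properly precolored path of length $\gamma$ drawn through a new handle, and add this path to $Q$. At most $j$ steps are needed. Each raises the Euler genus by two, keeps $Q$ an induced forest, and preserves the girth bound and the answer. ∎

## 5. Hardness

### 5.1 Proof of Theorem 2

Let $\Gamma$ be a graph on $N$ vertices, and let $2\le\kappa\le N$. Identify the vertices of $\Gamma$ with distinct strings of $b=\lceil\log_2N\rceil$ bits. Take blocks $X_1,\dots,X_\kappa$ of $b$ Boolean variables each.

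For each $i<i'$, and each pair of strings that is not a pair of adjacent vertices, add the clause saying that $(X_i,X_{i'})$ differs from that pair. The resulting formula has $O(\kappa^2N^2)$ clauses. It is satisfiable exactly when $\Gamma$ has a $\kappa$-clique.

Let $H$ be the plane $\kappa\times\kappa$ grid, and give node $(i,i')$ the bag $X_i\cup X_{i'}$. A variable of $X_i$ occupies row $i$ and column $i$, which form a connected set. So this is an $H$-decomposition of load $2b$.

The grid has $s=(\kappa-1)^2+1\le\kappa^2$ faces. Apply Proposition 9 with $j=0$ and with $j=s-1$. Both constructions take time $N^{O(1)}$. ∎

### 5.2 Proof of Theorem 3(a)

Replace each variable by one copy per occurrence, with the copies joined by a cycle of implications. The formula now has $O(m)$ variables and clauses, and each variable occurs in at least one and at most three clauses.

**Parameters.** Let $p=2^\ell$ be the largest power of two not exceeding $\max(1,g/32)$, and put
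$$t=\Bigl\lfloor\sqrt{(s+g/4)/(2p)}\Bigr\rfloor .$$
Since $g+s\ge32$, we have $s+g/4\ge8p$, so $t\ge2$. Also $p\ge(g+1)/128$ and $t\ge\frac12\sqrt{(g+s)/(8p)}$. Therefore
$$pt\ge\frac{\tau}{64},\qquad 2pt^2\le s+\frac g4,\qquad \ell+1\le\log_2(g+2),\qquad m\ge p^3t. \tag{1}$$

**The multigraph $H$.** The de Bruijn digraph on $\{0,1\}^\ell$ has an arc from each string to each string obtained by appending a bit and then deleting the first bit. After its two loops are omitted, it has $2p-2$ arcs, and its in-degrees and out-degrees are at most two.

Replace each string by a $t\times t$ grid, with rows numbered from top to bottom and columns from left to right. Assign its outgoing arcs to distinct sides among top and right. Assign its incoming arcs to distinct sides among bottom and left. For each arc and each $i\in[t]$, join the $i$th vertices of the two assigned sides. The resulting multigraph $H$ is connected and loopless, and has maximum degree at most four.

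Going clockwise around a grid, indices increase along the top and right sides and decrease along the other two. So $H$ can be drawn on $p$ squares joined by $2p-2$ untwisted bands. Capping the boundary components gives a cellular embedding in an orientable surface of Euler genus at most $2-p+(2p-2)-1=p-1$. Since $H$ has $pt^2$ nodes and at most $2pt^2$ edges, it has at most $pt^2+2\le2pt^2$ faces.

**Crosses and walks.** Let the *cross* $Y(a,i)$ be the union of row $i$ and column $i$ in grid $a$. There are $pt$ crosses, each of them is connected, and each node lies in at most two. Any two crosses in the same grid intersect. If $a\to a'$ is an arc, then an edge joins $Y(a,i)$ to $Y(a',i)$.

For strings $a,a'$, let $W(a,a')$ be the sequence of the $\ell+1$ consecutive length-$\ell$ substrings of their concatenation. It is a walk from $a$ to $a'$, possibly using loops. A given string occupies a given position in exactly $p$ of these $p^2$ walks. It therefore lies on at most $(\ell+1)p$ of them.

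**The decomposition.** Distribute the variables as evenly as possible among the crosses, and do the same with the clauses. Call the cross assigned to a variable or clause its *home*.

An *occurrence* is a pair consisting of a variable and a clause containing it. Group the occurrences by the pair $(a,a')$ of grids containing the variable's home and the clause's home. Within each group, distribute the occurrences as evenly as possible among the $pt$ labels $(z,i)\in\{0,1\}^\ell\times[t]$.

An occurrence in group $(a,a')$ with label $(z,i)$ *uses* its two homes and all crosses $Y(b,i)$ with $b$ on $W(a,z)$ or $W(z,a')$. Put its variable in the bag of every node of every cross that it uses.

The union of these crosses is connected and contains the variable's home. Thus the nodes containing any given variable form a connected set. Every node of a clause's home contains all variables of that clause. So we have an $H$-decomposition.

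**The load.** Each cross is a home for $O(m/(pt))$ occurrences. Fix a grid $a$ and a label $(z,i)$. The $p$ groups $(a,\cdot)$ contain $O(m/p)$ occurrences in total. The number of these with label $(z,i)$ is at most
$$O\Bigl(\frac{m}{p^2t}\Bigr)+p=O\Bigl(\frac{m}{p^2t}\Bigr),$$
by the last inequality in (1). The same bound holds for the groups $(\cdot,a')$.

Each grid lies on at most $(\ell+1)p$ walks, so each cross is used by $O((\ell+1)m/(pt))$ occurrences. By (1), the load is
$$w=O\bigl(m\log(g+2)/\tau\bigr).$$

**Conclusion.** By (1), $H$ has at most $s+g/4$ faces. Apply Proposition 9 with a value $j\le g/4$ that leaves at most $s$ precolored components. The Euler genus is then at most $p-1+g/2\le g$.

Since $\tau\le g+s\le m^{1/3}$, polynomial factors in $m$ are absorbed by $2^{O(m/\tau)}$. So the construction takes time $2^{O(m\log(g+2)/\tau)}$. ∎

### 5.3 Proof of Theorem 3(b)

Suppose that an algorithm for the stated types runs in time $2^{O(\tau^a)}n^{O(\tau^{1-\varepsilon})}$, where $a\ge1$ and $0<\varepsilon<1$. Given a formula with $m$ clauses, put $x=\lfloor m^\delta\rfloor$ and $(g,s)=(x^\mu-1,x^\nu)$. Choose the rational constant $\delta>0$ so small that $(g+s)^{3a}\le m$ for all large $m$.

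We have $g+s\ge x$ and $\sqrt x\le\tau\le g+s$, so part (a) applies for large $m$. Running the algorithm on the resulting instance decides the formula in total time
$$\exp\Bigl(O\bigl(m^{1/3}+m\,\tau^{-\varepsilon}\log m\bigr)\Bigr)\le\exp\Bigl(O\bigl(m^{1/3}+m^{1-\delta\varepsilon/2}\log m\bigr)\Bigr).$$
This contradicts SH. ∎

## 6. Further consequences

We return to $r\in\{3,4,5\}$.

**Choosability.** *Whether a graph of girth at least $8-r$ and Euler genus $g$ is $r$-choosable can be decided in time $O(n)+2^{O(g\log(g+2))}$.*

To see this, apply Lemmas 4 and 5 with $S=\emptyset$. Then $G$ is $r$-choosable exactly when $G'$ is, and $G'$ has $h=O(g)$ vertices. Up to renaming colors, there are at most $(rh)^{rh}$ list assignments to test, each with $r^h$ candidate colorings. This sharpens the $O_g(n)$ bound of [9, Section 4].

**Subexponential dependence on the genus.** By Lemmas 4 and 5, any instance of Euler genus $g$ reduces in linear time to a 3-CNF formula with $O(N)$ variables and clauses, where $N=g+k+2$. The recent preprints [3, 16], in the form stated in [13, Section 2.2], decide such formulas in time $2^{O(N/\sqrt{\log N})}$. Using that result, colorability can be decided in time
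$$O(n)+2^{O(N/\sqrt{\log N})}.$$
No other result of this paper depends on those preprints.

**The remaining gap.** Theorems 1 and 3 leave open a subpolynomial factor in the exponent. For $s=1$, closing this gap is the same as determining the exponent of sparse binary CSP, the problem studied in [14].

Proposition 8 gives one direction. For the other, consider a connected binary CSP with $m$ constraints and domain size $q\ge2$. Make a node for each constraint, and join the constraints containing each variable by a path. Encode values in binary and exclude each invalid pair by a clause. This gives a decomposition of load $O(\log q)$ over a multigraph of maximum degree at most four. Any rotation system for this multigraph has $O(m)$ faces and Euler genus $O(m)$. Proposition 9 therefore produces, in time $(qm)^{O(1)}$, an equivalent instance of type $(O(m),1)$.
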